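\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\cl}{{\rm cl}}
\newcommand{\si}{{\rm si}}
\newcommand{\co}{{\rm co}}
\newcommand{\delete}{\backslash}
\newcommand{\eps}{\varepsilon}

\title[Elastic sets of linear size]{Elastic Sets of Linear Size in $k$-Connected Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $Z$ of elements of a matroid $M$ is \emph{$k$-elastic} if $M/C\delete D$ is $k$-connected for all disjoint subsets $C$ and $D$ of $Z$. Let $k\ge 3$, and let $X$ be an independent and coindependent set containing a positive proportion of the elements of a $k$-connected matroid. We prove that if all $(k-1)$-element subsets of $X$ are $k$-elastic, then so is a positive proportion of $X$. The same holds for deletion alone and for contraction alone. It follows that linearly many elements can be removed from any $(2k-1)$-connected matroid, in any order, while keeping $k$-connectivity. This can be done relative to a fixed basis, or while keeping a given minor that omits a positive proportion of the elements. Both $k-1$ and $2k-1$ are best possible. For $k$-connected matroids without small circuits or cocircuits, almost all elements can be removed in this way.
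\end{abstract}

\maketitle

\section{Introduction}

Tutte's Wheels-and-Whirls Theorem~\cite{tut66} and Seymour's Splitter Theorem~\cite{sey80} each find one element whose removal from a matroid keeps $3$-connectivity. Arguments in matroid representation theory often need more than this. They may need to control whether the element is deleted or contracted, and they may need to remove several elements at once.

The first requirement led to theorems in which only the elements of a fixed basis may be contracted and only the other elements may be deleted~\cite{bre14,oxl08,whi13}. It also led to elastic elements. An element $e$ of a $3$-connected matroid $M$ is called \emph{elastic} when both $\si(M/e)$ and $\co(M\delete e)$ are $3$-connected. Drummond et al.~\cite{dru21} found four elastic elements in every $3$-connected matroid with at least four elements that avoids two specific obstructions. Drummond and Semple~\cite{dru22} proved a corresponding splitter theorem, and deduced the fixed-basis theorems of \cite{bre14,whi13}. The elements supplied by these results are removable one at a time, but need not be removable together.

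The second requirement is already difficult for two elements, as the work of Brettell, Whittle, and Williams~\cite{bre22} on detachable pairs shows. Geelen and van Zwam~\cite{gee15} proved that if a $3$-connected matroid has a minor $N$ and branch-width at least $20t+2|E(N)|$, then some $t$ elements can be all deleted or all contracted while keeping $3$-connectivity and $N$. Beyond $3$-connectivity, removal theorems usually work with a weakened form of connectivity; see, for example,~\cite{gee25,gee01}. For graphs, Mader~\cite{mad04} showed that any fixed number of vertices can be deleted from a sufficiently large $(k+2)$-connected graph so as to leave a $k$-connected graph.

In this paper, we meet both requirements together. The results hold for every $k\ge 3$, use Tutte's definition of $k$-connectivity, make no assumption on representability or branch-width, and remove a number of elements that is linear in the size of the matroid.

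Let $Z$ be a set of elements of a matroid $M$. We say that $Z$ is \emph{$k$-elastic} if $M/C\delete D$ is $k$-connected for all disjoint $C,D\subseteq Z$. This is a condition on $3^{|Z|}$ minors, and no simplification or cosimplification is allowed. We say that $Z$ is \emph{$k$-contractible} if $M/C$ is $k$-connected for all $C\subseteq Z$, and \emph{$k$-deletable} if $M\delete D$ is $k$-connected for all $D\subseteq Z$. Each of the three properties passes to subsets. Apart from degenerate cases, a $k$-contractible set is independent and a $k$-deletable set is coindependent.

Our main result says that, up to a constant factor, only subsets of size $k-1$ need to be checked.

\begin{theorem}
\label{thm: main}
For all integers $k\ge 3$ and all $\eps>0$, there is a $\gamma>0$ with the following property. Let $M$ be a $k$-connected matroid with $n$ elements, and let $X$ be an independent and coindependent set of $M$ with $|X|\ge \eps n$. If every subset of $X$ with at most $k-1$ elements is $k$-elastic, then $X$ has a $k$-elastic subset with at least $\lfloor \gamma n\rfloor$ elements.
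\end{theorem}

The same proof applies when only one operation is used.

\begin{theorem}
\label{thm: contract}
For all integers $k\ge 3$ and all $\eps>0$, there is a $\gamma>0$ with the following property. Let $M$ be a $k$-connected matroid with $n$ elements, and let $X$ be an independent set of $M$ with $|X|\ge \eps n$. If every subset of $X$ with at most $k-1$ elements is $k$-contractible, then $X$ has a $k$-contractible subset with at least $\lfloor \gamma n\rfloor$ elements. The dual statement holds for coindependent and $k$-deletable sets.
\end{theorem}

For $3$-connected matroids, these theorems reduce the removal of linearly many elements to the removal of pairs. In general, the hypothesis on small subsets is automatic when $M$ is large and $(2k-1)$-connected. This gives the next theorem. Its second part is a splitter theorem and its third part is a fixed-basis theorem.

\begin{theorem}
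\label{thm: splitter}
For all integers $k\ge 3$ and all $\eps>0$, there is a $\gamma>0$ such that the following hold for every $(2k-1)$-connected matroid $M$ with $n$ elements.
\begin{enumerate}[{\rm (i)}]
\item Every independent and coindependent set of size at least $\eps n$ contains a $k$-elastic set of size $\lfloor\gamma n\rfloor$.
\item If $N$ is a minor of $M$ with $|E(N)|\le (1-\eps)n$, then there is a set $Z$ of size $\lfloor\gamma n\rfloor$ such that either $Z$ is $k$-contractible and $N$ is a minor of $M/Z$, or $Z$ is $k$-deletable and $N$ is a minor of $M\delete Z$.
\item If $B$ is a basis of $M$, then $B$ contains a $k$-contractible set of size $\lfloor\gamma n\rfloor$, or $E(M)-B$ contains a $k$-deletable set of size $\lfloor\gamma n\rfloor$.
\end{enumerate}
\end{theorem}

The next theorem shows that neither $k-1$ nor $2k-1$ can be lowered in any of these statements.

\begin{theorem}
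\label{thm: sharp}
For each integer $k\ge 3$, there are arbitrarily large real-representable $(2k-2)$-connected matroids $M$ such that, with $n=|E(M)|$,
\begin{enumerate}[{\rm (i)}]
\item $M$ has an independent and coindependent set of size at least $n/4$,
\item every set of at most $k-2$ elements is $k$-elastic, and
\item every $k$-contractible set and every $k$-deletable set has at most $2k\sqrt n$ elements.
\end{enumerate}
\end{theorem}

The constant $\gamma$ given by the proofs is very small. If $M$ has no small circuits or cocircuits, then much larger proportions are available.

\begin{theorem}
\label{thm: girth}
For all integers $k\ge 3$ and all $\eps>0$, there is an integer $g$ with the following property. Let $M$ be a $k$-connected matroid with $n$ elements in which every circuit and every cocircuit has at least $g$ elements.
\begin{enumerate}[{\rm (i)}]
\item If $C$ is independent, $D$ is coindependent, and $C\cap D=\emptyset$, then there is a set $Y$ with $|Y|\le\eps n$ such that $M/C'\delete D'$ is $k$-connected for all $C'\subseteq C-Y$ and $D'\subseteq D-Y$.
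\item Every independent and coindependent set $X$ has a $k$-elastic subset with at least $\frac12|X|-\eps n$ elements.
\end{enumerate}
\end{theorem}

\noindent Taking $C$ to be a basis and $D$ its complement in (i), we see that all but $\eps n$ elements can be removed relative to that basis, in any order, with no loss of $k$-connectivity. We do not know whether the factor $\frac12$ in (ii) is needed.

The proof of Theorem~\ref{thm: main} has three steps. First, after discarding a few elements of $X$, there is a graph of bounded degree that records which removals can affect the connectivity of a small set. This lets us avoid all separations with a small side. Second, if at some stage many elements are blocked by separations with two large sides, then $M$ has many disjoint small sets of low connectivity, and an elastic set can be chosen directly from them. Third, if this never happens, then there are so many good ways to remove elements that the Sauer--Shelah Lemma produces an elastic set.

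Section~\ref{sec: prelims} collects preliminaries. Theorems~\ref{thm: main} and~\ref{thm: contract} are proved in Section~\ref{sec: main}. Section~\ref{sec: examples} proves Theorem~\ref{thm: sharp} and gives two further examples that limit possible extensions. Theorems~\ref{thm: splitter} and~\ref{thm: girth} are proved in Section~\ref{sec: applications}. Undefined terminology is as in~\cite{ox11}.

\section{Preliminaries}
\label{sec: prelims}

\subsection*{Connectivity}

For a matroid $M$ with ground set $E$ and a set $A\subseteq E$, let
$$\lambda_M(A)=r(A)+r(E-A)-r(M)=r(A)+r^*(A)-|A|.$$
The matroid $M$ is \emph{$k$-connected} if $\lambda_M(A)\ge\min\{|A|,|E-A|,k-1\}$ for all $A\subseteq E$. Since $\lambda_M$ is symmetric and submodular,
\begin{align}
\lambda_M(A)+\lambda_M(B)&\ge\lambda_M(A\cap B)+\lambda_M(A\cup B),\label{eq: sub}\\
\lambda_M(A)+\lambda_M(B)&\ge\lambda_M(A-B)+\lambda_M(B-A).\label{eq: posi}
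\end{align}
Submodularity of the rank function also gives
\begin{equation}
\label{eq: guts}
r(A\cap\cl(E-A))\le\lambda_M(A).
\end{equation}

\subsection*{Removals}

A \emph{removal} in $M$ is a pair $\pi=(C,D)$ of disjoint subsets of $E$. Its \emph{support} is $C\cup D$. We write $M_\pi$ for $M/C\delete D$, and $\lambda_\pi$ for the connectivity function of $M_\pi$. A removal $(C',D')$ is \emph{contained in} $\pi$ if $C'\subseteq C$ and $D'\subseteq D$. Unions of removals are taken coordinatewise. For $A\subseteq E(M_\pi)$,
\begin{equation}
\label{eq: formula}
\lambda_\pi(A)=r_{M/C}(A)+r_{M^*/D}(A)-|A|.
\end{equation}
The next lemma follows from \eqref{eq: formula} and the symmetry of the connectivity function. We often use it without comment.

\begin{lemma}
\label{lem: single}
Let $M'\in\{M/x,M\delete x\}$ and $A\subseteq E(M')$. Then each of $\lambda_M(A)$ and $\lambda_M(A\cup\{x\})$ equals $\lambda_{M'}(A)$ or $\lambda_{M'}(A)+1$. If $\lambda_{M/x}(A)<\lambda_M(A)$, then $x\in\cl(A)$.
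\end{lemma}

We also need to uncross separations that lie in different minors. Inequalities of this kind are standard; see, for example,~\cite{gee00}.

\begin{lemma}
\label{lem: two}
Let $\pi_1=(C_1,D_1)$ and $\pi_2=(C_2,D_2)$ be removals in $M$ with disjoint supports, where $C_1\cup C_2$ is independent and $D_1\cup D_2$ is coindependent. If $A$ and $B$ avoid both supports, then
$$\lambda_{\pi_1}(A)+\lambda_{\pi_2}(B)\ge\lambda_M(A\cap B)+\lambda_{\pi_1\cup\pi_2}(A\cup B).$$
\end{lemma}

\begin{proof}
We have $r(A\cup C_1)+r(B\cup C_2)\ge r(A\cap B)+r(A\cup B\cup C_1\cup C_2)$. Subtracting $|C_1|+|C_2|$ gives
$$r_{M/C_1}(A)+r_{M/C_2}(B)\ge r_M(A\cap B)+r_{M/(C_1\cup C_2)}(A\cup B).$$
Add the dual inequality and apply \eqref{eq: formula}.
\end{proof}

Call a matroid $N$ \emph{$(k,\ell)$-sound} if $\lambda_N(A)\ge\min\{|A|,k-1\}$ for all $A\subseteq E(N)$ with $|A|\le\ell$.

\begin{lemma}
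\label{lem: sound}
Let $\ell\ge k$, and let $N$ be $(k,\ell)$-sound.
\begin{enumerate}[{\rm (i)}]
\item If $N$ is not $k$-connected, then $E(N)$ has a partition $(A,A')$ such that $\lambda_N(A)\le k-2$ and $|A|,|A'|>\ell$.
\item If $N/x$ or $N\delete x$ is $k$-connected for some $x$, then $N$ is $k$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definitions. A partition as in (i) still violates $k$-connectivity after one element is removed, and so (ii) follows.
\end{proof}

\subsection*{Stable sets and shattered sets}

A set of vertices in a graph or digraph is \emph{stable} if no two of its members are adjacent. A graph with $p$ vertices and maximum degree at most $d$ has a stable set of size at least $p/(d+1)$. A loopless digraph with $p$ vertices and all out-degrees less than $t$ has a stable set of size at least $p/(2t)$, since each of its non-empty subgraphs has a vertex with fewer than $2t$ neighbours.

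A family $\mathcal F$ of sets \emph{shatters} a set $Z$ if every subset of $Z$ equals $F\cap Z$ for some $F\in\mathcal F$. The next result is the Sauer--Shelah Lemma~\cite{sau72,she72}. Our use of it is similar to Elton's~\cite{elt83} in the theory of normed spaces.

\begin{lemma}
\label{lem: sauer}
If a family of subsets of an $m$-element set has more than $\sum_{0\le i\le a}\binom mi$ members, then it shatters a set with more than $a$ elements.
\end{lemma}

We use two standard estimates, in which $m\ge1$, $0<\delta\le\frac12$, $a\ge 0$, and $\mathsf H$ is the binary entropy function:
\begin{equation}
\label{eq: tails}
\sum_{0\le i\le\delta m}\binom mi\le 2^{\mathsf H(\delta)m},\qquad
\sum_{0\le i\le m/2-a}\binom mi\le 2^m e^{-2a^2/m}.
\end{equation}

\section{Proofs of Theorems~\ref{thm: main} and~\ref{thm: contract}}
\label{sec: main}

The proofs need five lemmas. The first holds for all matroids. Its sampling step resembles an argument of Bodwin and Patel~\cite{bod19} for fault-tolerant spanners.

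\begin{lemma}
\label{lem: circuits}
For all integers $\ell\ge1$ and all $\delta>0$, there is an integer $d$ with the following property. Let $I$ be an independent set of a matroid $M$ with $n$ elements. Then there are a set $I'\subseteq I$ with $|I-I'|\le\delta n$, and a graph $G$ on $E(M)$ of maximum degree at most $d$, such that
\begin{enumerate}[{\rm (i)}]
\item every edge of $G$ joins $I$ to $E(M)-I$, and
\item if $K$ is a circuit of $M$ with $|K-I'|\le\ell$, then every element of $K\cap I'$ has a neighbour in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\delta\le1$. Let $E=E(M)$, $\eta=\delta/3^{\ell+2}$, and $t=\lceil\eta^{-\ell}\rceil$.

\begin{sublemma}
\label{sub: owners}
Let $F\subseteq E$. There are a set $Y\subseteq I-F$ with $|Y|\le2(|F|+\eta n)$ and, for each $x\in I-(F\cup Y)$, a set $O(x)\subseteq E-(I\cup F)$ with $|O(x)|\le\ell t$, such that $O(x)$ meets every circuit $K$ satisfying $x\in K$, $K\cap Y=\emptyset$, and $|K-(I\cup F)|\le\ell$.
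\end{sublemma}

Call $K-(I\cup F)$ the \emph{outer part} of a circuit $K$. In proving (\ref{sub: owners}), we consider only circuits whose outer parts have at most $\ell$ elements. Choose a longest sequence $y_1,y_2,\ldots,y_m$ in $I-F$ such that, for each $i$, there is a list of $t$ circuits that contain $y_i$, avoid $y_1,\ldots,y_{i-1}$, and have pairwise disjoint outer parts. A circuit with empty outer part may be repeated in such a list. Let $Y=\{y_1,\ldots,y_m\}$.

Form a random set $R$ by taking each element of $E-(I\cup F)$ independently with probability $\eta$. Call $i$ \emph{successful} if some circuit in its list lies in $I\cup F\cup R$. This has probability at least $1-(1-\eta^\ell)^t\ge\frac12$. Delete the elements $y_i$ with $i$ successful from $I\cup F\cup R$, in increasing order of $i$. Each is in a circuit of the remaining set when it is deleted. Hence the number of successful indices is at most the nullity of $I\cup F\cup R$, which is at most $|F|+|R|$ as $I$ is independent. Taking expectations gives $m/2\le|F|+\eta n$.

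Let $x\in I-(F\cup Y)$. As the sequence cannot be extended by $x$, every circuit that contains $x$ and avoids $Y$ has a non-empty outer part, and a maximal collection of pairwise disjoint such outer parts has fewer than $t$ members. Taking $O(x)$ to be the union of this collection proves (\ref{sub: owners}).

Now set $F_0=\emptyset$. For $i=0,1,\ldots,\ell$, apply (\ref{sub: owners}) to $F_i$ to get $Y_i$ and sets $O_i(x)$. Let $Q_i$ be the set of elements that lie in more than $\ell t/\eta$ of the sets $O_i(x)$. Then $|Q_i|\le\eta n$. Put $F_{i+1}=F_i\cup Y_i\cup Q_i$, so that $|F_{i+1}|\le3|F_i|+3\eta n$. It follows that $|F_{\ell+1}|\le3^{\ell+2}\eta n=\delta n$.

Let $I'=I-F_{\ell+1}$, and let $G$ join each $x\in I'$ to every element of $O_i(x)-Q_i$, for every $i$. Then (i) holds, and $G$ has maximum degree at most $(\ell+1)\ell t/\eta$. Let $K$ be a circuit with $|K-I'|\le\ell$, and let $x\in K\cap I'$. The $\ell+1$ sets $Y_i\cup Q_i$ are pairwise disjoint and avoid $I'$, so $K$ misses one of them. For this $i$, the circuit $K$ meets $O_i(x)-Q_i$. Thus (ii) holds.
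\end{proof}

We prove the two theorems together. Fix an integer $k\ge3$ and a non-empty set $\Omega\subseteq\{\text{contraction},\text{deletion}\}$. A set $X\subseteq E(M)$ is \emph{suitable} if it is independent when contraction is in $\Omega$, and coindependent when deletion is in $\Omega$. For the rest of this section, a \emph{removal on $X$} is a removal whose support lies in $X$ and which uses only operations in $\Omega$. A set $Z$ is \emph{safe} if $M_\pi$ is $k$-connected for every removal $\pi$ on $Z$. We seek a large safe subset of $X$ under the following hypothesis.
\begin{equation}
\tag{$*$}
\parbox{0.82\textwidth}{$M$ is $k$-connected, $X$ is suitable, and every subset of $X$ with at most $k-1$ elements is safe.}
\end{equation}

\begin{lemma}
\label{lem: influence}
For all integers $\ell\ge1$ and all $\delta>0$, there is an integer $d$ with the following property. Let $X$ be a suitable set in a matroid $M$ with $n$ elements. Then there are a set $X_1\subseteq X$ with $|X-X_1|\le\delta n$, and a graph $G$ on $E(M)$ of maximum degree at most $d$, such that the following holds. If $\pi$ is a removal on $X_1$, and $A\subseteq E(M_\pi)$ has at most $\ell$ elements, then $\lambda_\pi(A)$ is unchanged by omitting from $\pi$ any elements that have no neighbour in $A$.
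\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem: circuits}, with $\delta/2$ in place of $\delta$, to $X$ in $M$ if contraction is in $\Omega$, and to $X$ in $M^*$ if deletion is in $\Omega$. Let $X_1$ be the intersection of the resulting sets, and $G$ the union of the resulting graphs. Let $\pi=(C,D)$. If $x\in C$ lies in a circuit $K\subseteq A\cup C$, then $|K-X_1|\le\ell$. So $x$ has a neighbour in $K-X$, and hence in $A$. Thus the elements of $C$ with no neighbour in $A$ are coloops of $M|(A\cup C)$, and omitting them does not change $r_{M/C}(A)$. The dual argument applies to $D$, and the lemma follows from \eqref{eq: formula}.
\end{proof}

The next lemma deals with separations that have a small side.

\begin{lemma}
\label{lem: small}
For all integers $\ell,d\ge1$ and all $\delta>0$, there is an integer $h$ with the following property. Suppose that $(*)$ holds, that $n=|E(M)|\ge\ell+2k$, and that $X_1$ and $G$ satisfy the conclusion of Lemma~\ref{lem: influence} for $\ell$ and $d$. Then there are a set $X_2\subseteq X_1$ with $|X_1-X_2|\le\delta n$, and a graph $H$ on $X_2$ of maximum degree at most $h$, such that $M_\pi$ is $(k,\ell)$-sound for every removal $\pi$ on $X_2$ whose support is stable in $H$.
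\end{lemma}

\begin{proof}
Neighbours and distances refer to $G$. A \emph{flaw} is a pair $(\pi,A)$ such that
\begin{itemize}
\item $\pi$ is a removal on $X_1$, and no two elements of its support have a common neighbour; and
\item $A\subseteq E(M_\pi)$, $|A|\le\ell$, and $\lambda_\pi(A)<\min\{|A|,k-1\}$.
\end{itemize}
The flaw is \emph{minimal} if there is no other flaw $(\pi',A')$ with $\pi'$ contained in $\pi$ and $A'\subseteq A$.

Let $(\pi,A)$ be a minimal flaw, and let $W$ be the support of $\pi$. By Lemma~\ref{lem: influence}, every element of $W$ has a neighbour in $A$. These neighbours are distinct, so $|W|\le\ell$. If $|W|\le k-1$, then $M_\pi$ is $k$-connected and has at least $k-1$ elements outside $A$, contradicting the bound on $\lambda_\pi(A)$. Hence $|W|\ge k$.

Fix $x\in X_1$, an operation in $\Omega$, and a neighbour $y$ of $x$. Let $\mathcal F$ be the set of minimal flaws $(\pi,A)$ in which $x$ is removed by this operation and $y\in A$. Take a longest sequence $(\pi_1,A_1),\ldots,(\pi_p,A_p)$ in $\mathcal F$, with supports $W_1,\ldots,W_p$, such that every element of $W_j-\{x\}$ has distance at least three from $A_i\cup W_i$ whenever $i<j$.

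\begin{sublemma}
\label{sub: short}
$p\le\ell+1$.
\end{sublemma}

Suppose not. Let $V_i$ consist of $W_i-\{x\}$ together with its neighbours. The sets $V_i$ are pairwise disjoint and $|A_p|\le\ell$, so $A_p\cap V_i=\emptyset$ for some $i<p$. Also $A_i\cap V_p=\emptyset$. Thus $\pi=\pi_i\cup\pi_p$ is a removal whose support avoids $A_i\cup A_p$. By Lemma~\ref{lem: influence}, $\lambda_\pi$ agrees with $\lambda_{\pi_i}$ on subsets of $A_i$, and with $\lambda_{\pi_p}$ on subsets of $A_p$. So \eqref{eq: posi} gives
$$\lambda_{\pi_i}(A_i-A_p)+\lambda_{\pi_p}(A_p-A_i)\le2(k-2).$$
The roles of $i$ and $p$ are now symmetric, so assume that $\lambda_{\pi_i}(A_i-A_p)\le k-2$. Each of the at least $k-1$ elements of $W_i-\{x\}$ has its own neighbour in $A_i$, and none of these neighbours is in $A_p$. Hence $|A_i-A_p|\ge k-1$, and $(\pi_i,A_i-A_p)$ is a flaw. As $y\in A_i\cap A_p$, this contradicts minimality and proves (\ref{sub: short}).

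By the choice of the sequence, the support of every member of $\mathcal F$ has an element other than $x$ within distance two of $\bigcup_i(A_i\cup W_i)$. Let the operation and $y$ vary. We obtain a set $\Gamma(x)\subseteq X_1-\{x\}$ that meets the support of every minimal flaw whose support contains $x$, and whose size is at most $c=4d\ell(\ell+1)(d+1)^2$.

Join each $x\in X_1$ to the elements of $\Gamma(x)$, and to the other elements of $X_1$ with which it has a common neighbour in $G$. The resulting graph has at most $(c+d^2)n$ edges. So at most $\delta n$ of its vertices have degree greater than $h=\lceil2(c+d^2)/\delta\rceil$. Delete these vertices to obtain $H$ and $X_2$. If $\pi$ has stable support in $H$ and $M_\pi$ is not $(k,\ell)$-sound, then $(\pi,A)$ is a flaw for some $A$. Thus the support of $\pi$ contains the support of a minimal flaw, and so it contains some $x$ and an element of $\Gamma(x)$, a contradiction.
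\end{proof}

We turn to separations with two large sides. Two partitions of a set into two parts \emph{cross} if each part of one meets each part of the other.

\begin{lemma}
\label{lem: pieces}
Let $\ell\ge2k$ and $s\ge1$ be integers, let $N$ be a $k$-connected matroid with at most $n$ elements, and let $P\subseteq E(N)$. Suppose that, for each $x\in P$, some $N_x\in\{N/x,N\delete x\}$ is $(k,\ell)$-sound but not $k$-connected. Then $E(N)$ has at least $(|P|-1)/s-2n/\ell$ pairwise disjoint subsets $S$ such that $\lambda_N(S)\le2k-2$ and $|S\cap P|=s$.
\end{lemma}

\begin{proof}
Let $E=E(N)$. We may assume that $P\ne\emptyset$. Let $\mathcal L$ be a maximal collection of pairwise non-crossing partitions $\{U,E-U\}$ with $\lambda_N(U)\le k-1$ and $|U|,|E-U|>\ell$.

\begin{sublemma}
\label{sub: displayed}
For each $x\in P$, there is a partition $(A,A')$ of $E-\{x\}$ such that both $\{A\cup\{x\},A'\}$ and $\{A,A'\cup\{x\}\}$ are in $\mathcal L$.
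\end{sublemma}

Call a partition $(A,A')$ of $E-\{x\}$ a \emph{cut} if $\lambda_{N_x}(A)\le k-2$ and $|A|,|A'|\ge k-1$. A cut exists by Lemma~\ref{lem: sound}, and both parts of every cut have more than $\ell$ elements as $N_x$ is $(k,\ell)$-sound. Among the parts of members of $\mathcal L$ that avoid $x$, let $U_1,\ldots,U_q$ be the maximal ones. These are pairwise disjoint. Choose a cut $(A,A')$ that splits as few of them as possible.

Suppose that it splits $U=U_i$, and let $U'=E-(U\cup\{x\})$. Each of $A$, $A'$, $U$, and $U'$ has at least $2k$ elements. So, after interchanging $A$ and $A'$ if necessary, $|A\cap U|\ge k-1$ and $|A'\cap U'|\ge k-1$. As $N$ is $k$-connected, $\lambda_N(A\cap U)\ge k-1$. Lemma~\ref{lem: two}, with the second removal empty, gives
$$\lambda_{N_x}(A\cup U)\le\lambda_{N_x}(A)+\lambda_N(U)-\lambda_N(A\cap U)\le k-2.$$
Thus $(A\cup U,A'\cap U')$ is a cut that splits fewer of the sets $U_j$, a contradiction. Hence each $U_j$ lies in $A$ or in $A'$, and the two partitions in (\ref{sub: displayed}) cross no member of $\mathcal L$. By Lemma~\ref{lem: single} and the maximality of $\mathcal L$, both are in $\mathcal L$. This proves (\ref{sub: displayed}).

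Fix $z\in E$, and let $\mathcal L_z$ be the collection of parts of members of $\mathcal L$ that avoid $z$. Any two sets in $\mathcal L_z$ are nested or disjoint, so $\mathcal L_z$ forms a rooted forest under inclusion, with at most $n/\ell$ leaves. Hence $\mathcal L_z$ can be partitioned into at most $2n/\ell$ chains $L_0\subset L_1\subset\cdots\subset L_q$ in which $L_{i-1}$ is the only child of $L_i$ for each $i$. The sets $L_q-L_0$ from different chains are disjoint. By (\ref{sub: displayed}), each $x\in P-\{z\}$ satisfies $\{x\}=L_i-L_{i-1}$ in some chain. A chain that accounts for $p$ elements of $P$ therefore gives $\lfloor p/s\rfloor$ disjoint sets of the form $L_j-L_i$, each with exactly $s$ elements of $P$. By \eqref{eq: posi}, $\lambda_N(L_j-L_i)\le2k-2$. Summing over the chains proves the lemma.
\end{proof}

The last lemma selects a well-behaved element from each of the sets just found.

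\begin{lemma}
\label{lem: choice}
There is an integer $s\ge k$, depending only on $k$, with the following property. Suppose that $(*)$ holds, and let $S_0\subseteq E(M)$ satisfy $\lambda_M(S_0)\le2k-2$, $|S_0\cap X|\ge s$, and $|E(M)-S_0|\ge k-1$. Then there are $S\subseteq S_0$ and $x\in S\cap X$ such that, whenever $M_x$ is obtained from $M$ by removing $x$ with an operation in $\Omega$,
\begin{enumerate}[{\rm (i)}]
\item $\lambda_{M_x}(S-\{x\})=\lambda_M(S)$, and
\item the parts of any partition of $S-\{x\}$ into two possibly empty sets can be labelled $R$ and $Q$ so that $\lambda_{M_x}(R)\ge\lambda_M(S)-1$, with strict inequality if $\lambda_{M_x}(Q)\le k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=E(M)$. Put $t_0=k-1$ and $t_{i+1}=16kt_i+2^{2k+1}$, and let $s=t_{2k-1}$. For $0\le i\le2k-1$, let $\mu_i$ be the minimum of $\lambda_M(A)$ over the sets $A\subseteq S_0$ with $|A\cap X|\ge t_i$. Then $0\le\mu_0\le\cdots\le\mu_{2k-1}\le2k-2$, so $\mu_i=\mu_{i+1}$ for some $i$. Let $j=\mu_i$ and $t=t_i$, and choose $S\subseteq S_0$ with $\lambda_M(S)=j$ and $|S\cap X|\ge t_{i+1}$.

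Call a subset of $S$ \emph{rich} if it has at least $t$ elements of $X$. Every rich set $A$ satisfies $\lambda_M(A)\ge j$. Call $x\in S\cap X$ \emph{bad} if, for some choice of $M_x$, there is a partition $(R_x,Q_x)$ of $S-\{x\}$ such that $R_x$ is rich,
$$\lambda_{M_x}(R_x)\le j-1,\qquad\text{and}\qquad\lambda_{M_x}(Q_x)\le k-1.$$
If $x$ is not bad, then (i) follows by taking $Q_x=\emptyset$, and (ii) follows by letting $R$ be a rich part. So assume that every element of $S\cap X$ is bad, and fix $M_x$, $R_x$, and $Q_x$ for each.

First suppose that $Q_x$ is not rich for at least half of the elements $x$ of $S\cap X$. By duality, we may assume that $M_x=M/x$ for at least $4kt$ of these. In particular, $X$ is independent. The digraph on these elements with an arc from $x$ to $y$ when $y\in Q_x$ has all out-degrees less than $t$, so it has a stable set $W$ of size $2k-1$. Let $R=\bigcap_{x\in W}(S-Q_x)$, and note that $W\subseteq R$. Each set $S-Q_x=R_x\cup\{x\}$ is rich and has connectivity at most $j$ in $M$. Repeated use of \eqref{eq: sub}, in which the union is always rich, gives $\lambda_M(R)\le j$. For $x\in W$, the set $B_x=E-(S-Q_x)$ satisfies
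$$\lambda_{M/x}(B_x)=\lambda_{M/x}(R_x)<j\le\lambda_M(B_x).$$
Hence $x\in\cl(B_x)\subseteq\cl(E-R)$. By \eqref{eq: guts}, $r(W)\le j\le2k-2$, contradicting the independence of $X$.

Thus $Q_x$ is rich for at least $2^{2k}$ elements $x$. For such an element, $j\le\lambda_M(Q_x)\le k$. Moreover, $M_x$ is $k$-connected, so $j-1\ge\lambda_{M_x}(R_x)\ge k-1$. Hence $j=k$, and each of $R_x$ and $Q_x$ is rich and has connectivity at most $k-1$ in $M_x$. Call these two sets the \emph{parts of $x$}.

By repeated halving, we find such elements $x_1,\ldots,x_{2k}$ with the property that, for each $i$, the elements after $x_i$ all lie in one part of $x_i$. Let $y=x_{2k}$. At least $k$ of the earlier elements lie in one part $V$ of $y$. Let $x$ be the first of these, and let $U$ be the part of $x$ containing the elements after it. Then $x\in V$, $y\in U$, and $|U\cap V|\ge k-1$. Let $M_{xy}$ be obtained by removing $x$ as in $M_x$ and $y$ as in $M_y$. Applying Lemma~\ref{lem: two} to $E-(U\cup\{x\})$ and $E-(V\cup\{y\})$, and taking complements, we get
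$$\lambda_{M_{xy}}(U\cap V)\le\lambda_{M_x}(U)+\lambda_{M_y}(V)-\lambda_M(U\cup V)\le2(k-1)-k=k-2.$$
So $M_{xy}$ is not $k$-connected. As $k\ge3$, this contradicts $(*)$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorems~\ref{thm: main} and~\ref{thm: contract}]
Assume that $(*)$ holds, that $n=|E(M)|$, and that $|X|\ge\eps n$, where $\eps\le1$. Let $s$ be given by Lemma~\ref{lem: choice}, and let $\ell=\lceil320s/\eps\rceil$. The empty set is safe, so by taking $\gamma$ small we may assume that $n$ is large in terms of $k$ and $\eps$.

Apply Lemmas~\ref{lem: influence} and~\ref{lem: small} with $\delta=\eps/4$ to obtain $d$, $G$, $h$, $H$, and $X_2$. Then $u=|X_2|\ge\eps n/2$. Let
$$m=\left\lfloor\frac{\eps n}{320s(d+h+1)}\right\rfloor.$$
Call a removal $\pi$ on $X_2$ \emph{good} if its support is stable in $H$ and $M_\pi$ is $k$-connected. By Lemmas~\ref{lem: small} and~\ref{lem: sound}(ii), every removal contained in a good removal is good.

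Let $\pi$ be a good removal with support $W$. An element $x\in X_2-W$ is a \emph{candidate} if $W\cup\{x\}$ is stable in $H$. A candidate is \emph{blocked} if removing it from $M_\pi$ by some operation in $\Omega$ destroys $k$-connectivity.

\begin{sublemma}
\label{sub: blocked}
If a good removal $\pi$ with fewer than $m$ elements in its support has more than $u/20$ blocked candidates, then $X$ has a safe subset of size at least $\eps n/(160s(h+\ell d+1))$.
\end{sublemma}

Apply Lemma~\ref{lem: pieces} to $M_\pi$, with $P$ the set of blocked candidates. Of the resulting disjoint sets, at most $2n/\ell$ have more than $\ell/2$ elements, and at most $dm$ contain a $G$-neighbour of the support of $\pi$. Discard both kinds. The number of sets that remain is at least
$$\frac{\eps n}{40s}-1-\frac{4n}{\ell}-dm\ge\frac{\eps n}{160s}.$$
By Lemma~\ref{lem: influence}, each of them has connectivity at most $2k-2$ in $M$ itself. Apply Lemma~\ref{lem: choice} to each, with $X_2$ in place of $X$. This gives disjoint sets $S_i$ and elements $x_i\in S_i\cap X_2$.

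Join distinct indices $i$ and $j$ if $x_i$ and $x_j$ are adjacent in $H$, or $x_i$ has a $G$-neighbour in $S_j$, or $x_j$ has a $G$-neighbour in $S_i$. This graph has maximum degree at most $h+\ell d$. Take a largest stable set of indices, and let $Z$ consist of the corresponding elements $x_i$. Then $Z$ has the size required by (\ref{sub: blocked}). We show that it is safe.

Suppose not, and let $\sigma$ be a minimal removal on $Z$ such that $N=M_\sigma$ is not $k$-connected. By $(*)$, the support of $\sigma$ has at least $k\ge3$ elements. As $N$ is $(k,\ell)$-sound, $E(N)$ has a partition $(A,A')$ with $\lambda_N(A)\le k-2$ and $|A|,|A'|>\ell$.

For $x_i$ in the support of $\sigma$, let $T_i=S_i-\{x_i\}$. By Lemma~\ref{lem: influence}, a subset of $T_i$ has the same connectivity in $N$ as it has when only $x_i$ is removed. Label $T_i\cap A$ and $T_i\cap A'$ as $R_i$ and $Q_i$ according to Lemma~\ref{lem: choice}(ii). Two of the sets $R_i$ come from the same part of $(A,A')$, so we may assume that $R_1=T_1\cap A$ and $R_2=T_2\cap A$. For $i\in\{1,2\}$,
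\begin{equation}
\label{eq: slide}
\lambda_N(A\cup T_i)\le\lambda_N(A)+\lambda_N(T_i)-\lambda_N(R_i)\le k-1.
\end{equation}
Applying \eqref{eq: posi} to $A\cup T_1$ and $A\cup T_2$ gives $\lambda_N(Q_1)+\lambda_N(Q_2)\le2k-2$. So we may assume that $\lambda_N(Q_1)\le k-1$. Then $\lambda_N(R_1)\ge\lambda_M(S_1)=\lambda_N(T_1)$, and \eqref{eq: slide} improves to $\lambda_N(A\cup T_1)\le k-2$.

Let $B=A'-T_1$. Then $\lambda_N(B)\le k-2$ and $|B|\ge\ell/2\ge k-1$. Let $N^+$ be the minor obtained by omitting $x_1$ from $\sigma$. It is $k$-connected by the choice of $\sigma$. Apply Lemma~\ref{lem: two} in $N^+$, with the removal of $x_1$ and the empty removal, to the nested sets $B$ and $E(N)-T_1$. This gives
$$\lambda_{N^+}(B)\le\lambda_N(B)+\lambda_{N^+}(S_1)-\lambda_N(T_1)\le\lambda_N(B)\le k-2,$$
since $\lambda_{N^+}(S_1)\le\lambda_M(S_1)=\lambda_N(T_1)$. This contradiction proves (\ref{sub: blocked}).

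We may now assume that the hypothesis of (\ref{sub: blocked}) never holds. Let $\pi$ be a good removal with fewer than $m$ elements in its support. At most $(h+1)m\le u/20$ elements of $X_2$ are not candidates, and at most $u/20$ candidates are blocked. So there are at least $0.9u$ elements that extend $\pi$ to a good removal under every operation in $\Omega$.

If $|\Omega|=1$, we obtain a good removal whose support has $m$ elements, and this support is safe. Suppose that $|\Omega|=2$. Then there are at least $(1.8u)^m$ ways to build a good removal by making $m$ successive choices of an element and an operation. There are at most $u^m$ sequences of $m$ elements of $X_2$. Hence some $m$-element set $W$ is the support of at least $1.8^m$ good removals $(C,W-C)$. As $2^{\mathsf H(1/4)}<1.8$, Lemma~\ref{lem: sauer} and \eqref{eq: tails} show that these sets $C$ shatter a set $Z\subseteq W$ with $|Z|>m/4$. Every removal on $Z$ is contained in a good removal, so $Z$ is safe.

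In each case, $X$ has a safe subset whose size is at least $n$ times a positive constant depending only on $k$ and $\eps$.
\end{proof}

\section{Matroids without Large Elastic Sets}
\label{sec: examples}

This section proves Theorem~\ref{thm: sharp}. We first record a standard observation, which is also used in Section~\ref{sec: applications}.

\begin{lemma}
\label{lem: slack}
Let $M$ be a $(k+m)$-connected matroid with at least $2k+3m$ elements. Then every set of at most $m$ elements of $M$ is $k$-elastic.
\end{lemma}

\begin{proof}
Let $\pi$ be a removal with support $W$, where $|W|\le m$, and let $(A,A')$ be a partition of $E(M_\pi)$ with $|A|\le|A'|$. Then $|A'|\ge k+m$, and so
$$\lambda_\pi(A)\ge\lambda_M(A\cup W)-|W|\ge\min\{|A|+|W|,k+m-1\}-|W|,$$
which is at least $\min\{|A|,k-1\}$.
\end{proof}

The construction below is modelled on the generalised spikes of~\cite{bre19}, with the pairs of elements arranged in a square array.

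\begin{proof}[Proof of Theorem~\ref{thm: sharp}]
Let $t=k-2$, and let $q\ge8t^2+t$ be an integer. Let $\mathcal P\subseteq\mathbb R^q$ be the space of evaluations at $1,2,\ldots,q$ of polynomials of degree less than $t$. Let $\mathcal U$ be the space of real $q\times q$ matrices whose rows lie in $\mathcal P$, and let $\mathcal W$ be the space of those whose columns lie in $\mathcal P^\perp$. Let $M$ be the matroid represented by a matrix with row space
$$\mathcal V=\{(u+w,\,u-w):u\in\mathcal U,\ w\in\mathcal W\}.$$
Then $M$ has $n=2q^2$ elements, two in each \emph{cell} of a $q\times q$ array. A \emph{row} or \emph{column} will mean the set of elements in a row or column of this array.

Since $\mathcal U^\perp$ and $\mathcal W^\perp$ consist of the transposes of the members of $\mathcal W$ and $\mathcal U$, respectively, $\mathcal V^\perp$ is obtained from $\mathcal V$ by transposing and negating the second matrix of each pair. So transposition of the array is an isomorphism from $M$ to $M^*$.

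The entries of a member of $\mathcal W$ in any $q-t$ rows can be chosen freely. Hence the restriction of $M$ to at most $q-t$ rows is the direct sum of its restrictions to those rows. Within one row, a set that meets $a$ cells and contains $b$ cells has rank $a+\min\{b,t\}$. In particular, the union of any $t+1$ cells in a row is a circuit, and the restriction of $M$ to a row is connected. The same statements hold for columns in $M^*$.

We show that $\lambda_M(A)\ge\min\{|A|,|E(M)-A|,2t+1\}$ for all $A$, so that $M$ is $(2k-2)$-connected. If $A$ splits at least $2t+1$ rows, then restricting to $2t+1$ such rows shows that $\lambda_M(A)\ge2t+1$. The dual argument applies to columns. So assume that $A$ splits at most $2t$ rows and at most $2t$ columns. Every row meets every column, so the unsplit rows and columns all lie on the same side of the partition. After replacing $A$ by its complement if necessary, we have $|A|\le8t^2\le q-t$.

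Let $a$ be the number of cells that meet $A$ in exactly one element. Let $b_i$ and $c_j$ be the numbers of cells contained in $A$ in row $i$ and in column $j$. As $A$ meets at most $q-t$ rows and at most $q-t$ columns,
$$\lambda_M(A)=r(A)+r^*(A)-|A|=a+\sum_i\min\{b_i,t\}+\sum_j\min\{c_j,t\}.$$
If every $b_i$ and $c_j$ is at most $t$, then this equals $|A|$. If some $b_i$ exceeds $t$, then row $i$ contributes $t$ and at least $t+1$ columns each contribute at least one, so $\lambda_M(A)\ge2t+1$. The case in which some $c_j$ exceeds $t$ is symmetric.

For (i), choose one element from each cell of a $(q-t)\times(q-t)$ subarray. This set is independent and coindependent, and $(q-t)^2\ge n/4$. Part (ii) follows from Lemma~\ref{lem: slack}. For (iii), contracting one element from each of $t+1$ cells in a row leaves a circuit with $k-1$ elements, and so destroys $k$-connectivity. Thus a $k$-contractible set meets at most $t$ cells in each row, and has at most $2tq\le2k\sqrt n$ elements. The bound for $k$-deletable sets follows by duality.
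\end{proof}

The hypothesis $|X|\ge\eps n$ in Theorems~\ref{thm: main} and~\ref{thm: contract} cannot be replaced by the hypothesis that $X$ is large. Let $X$ be a basis of $\mathbb R^r$, where $r\ge2k$. Add a generic point in the span of each $(2k-2)$-element subset of $X$. Then add generic points of $\mathbb R^r$ until they outnumber the other points by $2r$. Every set of at most $2k-2$ elements is independent, and the larger part of any partition of the ground set is spanning. So this matroid is $(2k-1)$-connected. The set $X$ is independent and coindependent, but contracting any $2k-2$ of its elements creates a loop.

Theorem~\ref{thm: splitter}(ii) keeps $N$ under only one of the two operations. This is unavoidable, however high the connectivity. Let $M$ be the rank-$r$ matroid on $2r$ elements whose only dependent $r$-element set is a circuit-hyperplane $K$. Then $M$ is $r$-connected, but deleting an element of $K$, or contracting an element outside $K$, gives a uniform matroid. So if $N$ is a non-uniform minor of $M$, then no element $e$ has an $N$-minor in both $M\delete e$ and $M/e$.

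\section{Applications to Splitter and Fixed-Basis Theorems}
\label{sec: applications}

We first deduce Theorem~\ref{thm: splitter} from the results of Section~\ref{sec: main}.

\begin{proof}[Proof of Theorem~\ref{thm: splitter}]
By taking $\gamma$ small, we may assume that $n\ge5k$. Then every set of at most $k-1$ elements is $k$-elastic, by Lemma~\ref{lem: slack}. Hence (i) follows from Theorem~\ref{thm: main}.

For (ii), write $N=M/C\delete D$ with $C$ independent and $D$ coindependent. One of $C$ and $D$ has at least $\eps n/2$ elements. Theorem~\ref{thm: contract} gives a $k$-contractible subset of $C$, or a $k$-deletable subset of $D$, of the required size. For (iii), apply Theorem~\ref{thm: contract} to the larger of $B$ and $E(M)-B$.
\end{proof}

The remaining theorem needs only Lemmas~\ref{lem: circuits} and~\ref{lem: pieces} from Section~\ref{sec: main}.

\begin{proof}[Proof of Theorem~\ref{thm: girth}]
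We may assume that $\eps\le1$ and $n\ge1$. Choose $\delta>0$ such that $3\delta\le\eps$ and $\mathsf H(\delta)\ln2<\eps^2/2$. Let $\ell=\lceil6k/\delta\rceil$, let $d$ be given by Lemma~\ref{lem: circuits} for $\ell$ and $\delta$, and let $g=\ell(d+1)+1$. As $M$ has a circuit or a cocircuit, $n\ge g>\ell$.

\begin{sublemma}
\label{sub: most}
Let $I$ be independent and let $J$ be coindependent. Then there are sets $I'\subseteq I$ and $J'\subseteq J$, with $|I-I'|\le\delta n$ and $|J-J'|\le\delta n$, such that the following holds. For all disjoint $C\subseteq I'$ and $D\subseteq J'$, there is a set $P\subseteq C\cup D$ with $|P|\le\delta n$ such that $M/C'\delete D'$ is $k$-connected for all $C'\subseteq C-P$ and $D'\subseteq D-P$.
\end{sublemma}

Obtain $I'$ and $J'$ by applying Lemma~\ref{lem: circuits} in $M$ and in $M^*$. A circuit with at most $\ell$ elements outside $I'$ would have at most $\ell+d\ell<g$ elements, so no such circuit exists. Dually, every cocircuit has more than $\ell$ elements outside $J'$. Hence, by \eqref{eq: formula}, every removal $\pi$ contained in $(C,D)$ satisfies
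\begin{equation}
\label{eq: free}
\lambda_\pi(A)=|A|\quad\text{whenever }A\subseteq E(M_\pi)\text{ and }|A|\le\ell.
\end{equation}
In particular, $M_\pi$ is $(k,\ell)$-sound.

Choose a maximal removal $\pi$ contained in $(C,D)$ such that $M_\pi$ is $k$-connected, and let $P$ consist of the elements of $C\cup D$ outside its support. Apply Lemma~\ref{lem: pieces} to $M_\pi$ and $P$ with $s=2k-1$. Each resulting set $S$ has $\lambda_\pi(S)<|S|$, so $|S|>\ell$ by \eqref{eq: free}. There are therefore at most $n/\ell$ such sets, and
$$|P|\le1+\frac{3(2k-1)n}{\ell}\le\frac{6kn}{\ell}\le\delta n.$$
By Lemma~\ref{lem: sound}(ii), every removal contained in $\pi$ leaves a $k$-connected matroid. This proves (\ref{sub: most}).

For (i), apply (\ref{sub: most}) with $I=C$ and $J=D$, let $P$ be the set it gives for the pair $(I',J')$, and put $Y=(I-I')\cup(J-J')\cup P$.

For (ii), we may assume that $|X|>\eps n$. Apply (\ref{sub: most}) with $I=J=X$, and let $X'=I'\cap J'$. Each partition $(C,D)$ of $X'$ gives a set $P$. By \eqref{eq: tails}, one set $P$ arises from at least $2^{|X'|-\mathsf H(\delta)n}$ of these partitions. Let $U=X'-P$ and $u=|U|$, so that $u\ge|X|-3\delta n>0$. These partitions give at least $2^{u-\mathsf H(\delta)n}$ distinct sets $C\cap U$. By the choice of $\delta$ and \eqref{eq: tails},
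$$2^{u-\mathsf H(\delta)n}>2^ue^{-\eps^2n/2}\ge\sum_{0\le i\le(u-\eps n)/2}\binom ui.$$
So, by Lemma~\ref{lem: sauer}, the sets $C\cap U$ shatter a set $Z\subseteq U$ with
$$|Z|\ge\tfrac12(u-\eps n)\ge\tfrac12|X|-\eps n.$$
Every removal with support in $Z$ is contained in $(C-P,D-P)$ for one of these partitions. Hence $Z$ is $k$-elastic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bod19} G.~Bodwin and S.~Patel, A trivial yet optimal solution to vertex fault tolerant spanners, in: Proceedings of the 2019 ACM Symposium on Principles of Distributed Computing, 541--543.

\bibitem{bre19} N.~Brettell, R.~Campbell, D.~Chun, K.~Grace, and G.~Whittle, On a generalization of spikes, SIAM J. Discrete Math. 33 (2019), 358--372.

\bibitem{bre14} N.~Brettell and C.~Semple, A splitter theorem relative to a fixed basis, Ann. Comb. 18 (2014), 1--20.

\bibitem{bre22} N.~Brettell, G.~Whittle, and A.~Williams, $N$-detachable pairs in $3$-connected matroids III: the theorem, J. Combin. Theory Ser. B 153 (2022), 223--290.

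\bibitem{dru21} G.~Drummond, Z.~Gershkoff, S.~Jowett, C.~Semple, and J.~Singh, Elastic elements in $3$-connected matroids, Electron. J. Combin. 28 (2021), P2.39.

\bibitem{dru22} G.~Drummond and C.~Semple, A splitter theorem for elastic elements in $3$-connected matroids, arXiv preprint, 2022.

\bibitem{elt83} J.~Elton, Sign-embeddings of $\ell_1^n$, Trans. Amer. Math. Soc. 279 (1983), 113--124.

\bibitem{gee25} J.~Geelen, Taking minors without splitting tangles, arXiv:2512.10022.

\bibitem{gee00} J.~Geelen, A.~Gerards, and A.~Kapoor, The excluded minors for $GF(4)$-representable matroids, J. Combin. Theory Ser. B 79 (2000), 247--299.

\bibitem{gee01} J.~Geelen and G.~Whittle, Matroid $4$-connectivity: a deletion-contraction theorem, J. Combin. Theory Ser. B 83 (2001), 15--37.

\bibitem{gee15} J.~Geelen and S.~H.~M. van Zwam, Matroid $3$-connectivity and branch width, J. Combin. Theory Ser. B 112 (2015), 104--123.

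\bibitem{mad04} W.~Mader, High connectivity keeping sets in $n$-connected graphs, Combinatorica 24 (2004), 441--458.

\bibitem{ox11} J.~Oxley, Matroid Theory, second edition, Oxford University Press, 2011.

\bibitem{oxl08} J.~Oxley, C.~Semple, and G.~Whittle, Maintaining $3$-connectivity relative to a fixed basis, Adv. in Appl. Math. 41 (2008), 1--9.

\bibitem{sau72} N.~Sauer, On the density of families of sets, J. Combin. Theory Ser. A 13 (1972), 145--147.

\bibitem{sey80} P.~D. Seymour, Decomposition of regular matroids, J. Combin. Theory Ser. B 28 (1980), 305--359.

\bibitem{she72} S.~Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, Pacific J. Math. 41 (1972), 247--261.

\bibitem{tut66} W.~T. Tutte, Connectivity in matroids, Canad. J. Math. 18 (1966), 1301--1324.

\bibitem{whi13} G.~Whittle and A.~Williams, On preserving matroid $3$-connectivity relative to a fixed basis, European J. Combin. 34 (2013), 957--967.

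\end{thebibliography}

\end{document}
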